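# Wandering branching points in generic one-parameter families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thurston proved that locally connected quadratic Julia sets have no wandering branching point. The known cubic counterexamples are built by steering two critical orbits with two independent parameters. We show that one parameter is generically enough, in every degree. Let $\mathfrak M$ be the closure of the set of Misiurewicz polynomials of degree $d\ge3$. The set of complex lines meeting $\mathfrak M$ is the closure of its interior. A generic such line contains dendritic polynomials with $d-2$ disjoint orbits of wandering branching points, the largest possible number, and these polynomials are dense in its intersection with $\mathfrak M$. We also treat higher valences and the cubic slices $\mathrm{Per}_1(\lambda)$. The main step is to find complex submanifolds, made of polynomials with a Siegel disk, at every point of which an unfinished construction of wandering points can be resumed.

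## Notations

- $d\ge3$, and $\mathfrak P\simeq\mathbb C^{d-1}$ is the space of monic centered polynomials of degree $d$.
- $\mathbb T:=\mathbb R/\mathbb Z$, and $\sigma:\mathbb T\to\mathbb T$ is multiplication by $d$.
- $D_r$ is the disk $\{|z|<r\}$.
- $\mathcal J_f$ is the Julia set of $f$, and $f^n$ is the $n$-th iterate.
- $Q_\gamma(z):=z^2+\gamma$, and $M$ is the Mandelbrot set.

## Introduction

A polynomial is *dendritic* if its Julia set is a dendrite. If $\mathcal J_f$ is connected and locally connected, the *valence* of $\xi\in\mathcal J_f$ is the number of components of $\mathcal J_f\setminus\{\xi\}$. It equals the number of external rays landing at $\xi$. We call $\xi$ a *branching point* if its valence is at least $3$, and *wandering* if it is neither preperiodic nor precritical.

In degree $2$ there is no wandering branching point [Th]. In degree $d$, such a point has valence at most $d$ [K1], and the following holds.

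**Theorem 1 (Blokh–Levin [BL]).** *Assume $\mathcal J_f$ is connected and locally connected, and $f$ has $k$ cycles of bounded Fatou components. If $m\geq1$ wandering branching points have pairwise disjoint orbits, their valences satisfy $\sum(v_i-2)\le d-2-k$.*

Cubic examples were found by Blokh and Oversteegen [BO]. Their critical portraits are dense [BCO]. Buff, Canela and Roesch [BCR] obtained examples as limits of *Misiurewicz* polynomials, that is, polynomials whose critical points are all strictly preperiodic.

These constructions adjust two critical orbits independently, infinitely many times. Two recurrent critical points are indeed necessary [Ch]. One might therefore expect Thurston's theorem to survive in a typical one-parameter family. We prove that it does not.

Let $\mathfrak M\subset\mathfrak P$ be the closure of the set of Misiurewicz polynomials. This compact set has empty interior. It is the support of the bifurcation measure and the Shilov boundary of the connectedness locus [DF]. Fix integers $v_1,\dots,v_m\ge3$ with
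$$\sum_{i=1}^m(v_i-2)=d-2 .$$
We say that $f\in\mathfrak P$ has *type* $(v_1,\dots,v_m)$ if it is dendritic and has wandering branching points of valences $v_1,\dots,v_m$ with pairwise disjoint orbits. *Generic* means outside a meager set.

**Theorem 2.** *Among the complex affine subspaces $L\subset\mathfrak P$ of dimension $1+\sum(v_i-3)$, those which meet $\mathfrak M$ form the closure of a non-empty open set. For a generic such $L$, polynomials of type $(v_1,\dots,v_m)$ are dense in $L\cap\mathfrak M$.*

*In particular, a generic complex line which meets $\mathfrak M$ contains dendritic polynomials with $d-2$ disjoint orbits of wandering branching points.*

Let $\mathrm{Per}_1(\lambda)$ be the curve of cubic polynomials having a fixed point of multiplier $\lambda$. By Theorem 1, Thurston's theorem holds on this curve when $|\lambda|\le1$.

**Theorem 3.** *Let $d=3$. The set of $\lambda$ for which $\mathrm{Per}_1(\lambda)$ meets $\mathfrak M$ is the closure of a non-empty open set. For a generic such $\lambda$, dendritic polynomials with a wandering branching point are dense in $\mathrm{Per}_1(\lambda)\cap\mathfrak M$.*

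The proofs use Baire category, so they do not decide the question for a given line or a given $\lambda$. Nor do we know whether the dimension in Theorem 2 is optimal when some $v_i$ exceeds $3$.

As in [BCR], wandering points are obtained as limits of precritical branching points of Misiurewicz polynomials. These polynomials form a countable set, which a generic line avoids. We therefore alternate two operations:

- we postpone the time at which the branching points hit a critical point, by an extension of the perturbation of [BCR];
- we replace the resulting polynomial by a complex manifold of dimension $m$, all of whose points are limits of Misiurewicz polynomials with almost the same branching points.

A subspace of codimension $m$ can meet such a manifold stably. A Baire argument in the spirit of Newhouse [N] then applies.

The manifolds consist of polynomials having a cycle of Siegel disks which captures all critical points but one. Astorg, Cheraghi and Chéritat [ACC] proved that cubic polynomials with a fixed Siegel disk and a captured critical point belong to $\mathfrak M$. We need more: in the approximating polynomials, all the captured orbits must land on one prescribed arc of the Julia set, for otherwise the branching points are lost. This is possible because that arc can be made to spiral densely near the center of the Siegel disk.

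In §1 we define admissible polynomials and state three propositions about them. In §2 we deduce Theorems 2 and 3. The first two propositions are proved in §3 and §4. The spiraling arcs are constructed in §5, and the third proposition is proved in §6.

## 1. Definitions and key results

### 1.1. Misiurewicz polynomials

A Misiurewicz polynomial $f$ is dendritic and all its cycles are repelling. Its Carathéodory loop $\varphi_f:\mathbb T\to\mathcal J_f$ sends $t$ to the landing point of the ray of angle $t$. The elements of $\varphi_f^{-1}(x)$ are the *angles of $x$*. A preperiodic point has finitely many angles, and they are rational.

A *critical pair* is a pair of distinct angles with the same image under $\sigma$. Near a simple critical point, the involution exchanging points with the same image acts on the landing rays as a half-turn. So the angles of this point split into pairwise linked critical pairs.

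If $x$ is a simple critical point or a repelling periodic point of $f$, we write $x(g)$ for its continuation to nearby $g$. We use the following known facts.

**(M1)** [BFH, K2] Let $\Theta$ consist of $d-1$ pairwise disjoint and unlinked critical pairs of strictly preperiodic angles. There is a unique Misiurewicz polynomial $f_\Theta\in\mathfrak P$ for which the two rays of each pair land together. The map $\Theta\mapsto f_\Theta$ is continuous.

**(M2)** [DF] The set $\mathfrak M$ is the support of a measure which gives no mass to proper algebraic subsets of $\mathfrak P$.

**(M3)** There are only countably many postcritically finite polynomials in $\mathfrak P$.

The next lemma is proved in §3. A cubic version appears in [BCR].

**Lemma 4.** *If Misiurewicz polynomials $g_n$ converge to a Misiurewicz polynomial $f$, then $\varphi_{g_n}\to\varphi_f$ uniformly.*

### 1.2. Admissible polynomials

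Set $r_i:=v_i-1\ge2$, so that $\sum(r_i-1)=d-2$.

**Definition 5.** An *admissible polynomial* is a Misiurewicz polynomial $f$ with $d-1$ distinct critical values, together with tuples of angles
$$A_i=(a_{i,0},\dots,a_{i,r_i}),\qquad 1\le i\le m,$$
such that the following holds for some critical point $\omega$.

1. The angles of $A_i$ are in counterclockwise order, and their rays land at a common point $\xi_i$.
2. The orbit of $\xi_i$ meets the critical set exactly $r_i$ times, at times $n_{i,1}<\dots<n_{i,r_i}$ and at points $\omega_{i,1},\dots,\omega_{i,r_i}=\omega$. Every critical point other than $\omega$ lies on exactly one of these $m$ orbits.
3. For $1\le j\le r_i$, the least $n$ with $\sigma^n a_{i,j}=\sigma^na_{i,0}$ is $n_{i,j}+1$.
4. The orbit of $\omega$ contains a periodic point $\beta$ which has a single angle $\tau$, and whose cycle contains no critical value.

The *delay* of $f$ is $N(f):=\min_i n_{i,1}$.

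Each point of the orbit of $f(\omega)$ then has one angle, and $\omega$ has two.

We regard an admissible polynomial as the point $(f,\varphi_f,A_1,\dots,A_m)$ of the complete metric space
$$\mathfrak X:=\mathfrak P\times C^0(\mathbb T,\mathbb C)\times\mathbb T^{v_1}\times\dots\times\mathbb T^{v_m}.$$

**Proposition 6.** *Admissible polynomials are dense in $\mathfrak M$.*

**Proposition 7.** *Every admissible polynomial $f$ is a limit in $\mathfrak X$ of admissible polynomials $g$ with $N(g)>N(f)$.*

**Proposition 8 (Key proposition).** *Let $f$ be admissible and let $U$ be a neighborhood of $f$ in $\mathfrak X$. There is a non-empty complex submanifold $\Sigma\subset\mathfrak P$ of dimension $m$, every point of which is a limit in $\mathfrak P$ of admissible polynomials $g\in U$ with $N(g)=N(f)$.*

*If $d=3$, we may require that the multiplier of a given fixed point of $f$, continued to $\Sigma$, is nowhere locally constant on $\Sigma$.*

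## 2. Wandering branching points in generic families

In this section we assume Propositions 6, 7 and 8.

### 2.1. Limits of admissible polynomials

Let $f$ be admissible. The points $f^n(\xi_i)$, with $0\le n<N(f)$ and $1\le i\le m$, are not critical. They are pairwise distinct, because the first critical point on the orbit of $f^n(\xi_i)$ determines $i$, and the time needed to reach it determines $n$.

So $f$ belongs to the open set $O(f)\subset\mathfrak X$ of points $(g,\varphi,(b_{i,j}))$ such that:

- for each $i$, the angles $b_{i,0},\dots,b_{i,r_i}$ are distinct;
- the points $g^n(\varphi(b_{i,0}))$, with $0\le n<N(f)$ and $1\le i\le m$, are pairwise distinct and not critical for $g$.

**Lemma 9.** *Assume admissible polynomials $f_n$ with $N(f_n)\to\infty$ converge in $\mathfrak X$ to a point $(f,\varphi,(a_{i,j}))$ which belongs to every $O(f_n)$. Then $f$ has type $(v_1,\dots,v_m)$.*

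*Proof.* The inverse Böttcher coordinate of $f_n$ extends to a continuous surjection $\phi_n:\{|z|\ge1\}\to\mathbb C$. By the maximum principle, $\phi_n$ converges uniformly to a map $\phi$ with boundary values $\varphi$. This map is surjective, is univalent on $\{|z|>1\}$, and satisfies $\phi(z^d)=f(\phi(z))$. Hence the filled Julia set of $f$ is $\varphi(\mathbb T)$ and coincides with $\mathcal J_f$. So $f$ is dendritic, with Carathéodory loop $\varphi$.

The $v_i$ distinct rays of angles $a_{i,j}$ land at a common point. By the definition of $O(f_n)$, these $m$ points are wandering and have disjoint orbits. Their valences are exactly $v_i$ by Theorem 1. ∎

### 2.2. The Baire argument

Let $\Lambda$ be a manifold and let $(L_\lambda)_{\lambda\in\Lambda}$ be a family of subsets of $\mathfrak P$ such that $\{(\lambda,f):f\in L_\lambda\}$ is closed. Write $L_V:=\bigcup_{\lambda\in V}L_\lambda$. Assume that for every open set $V\subset\Lambda$:

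**(a)** $L_V$ is open;

**(b)** if $f\in L_V$ is admissible and $U$ is a neighborhood of $f$ in $\mathfrak X$, the manifold $\Sigma$ of Proposition 8 can be chosen to meet $L_\lambda$ for all $\lambda$ in a non-empty open subset of $V$.

**Lemma 10.** *The set $\{\lambda:L_\lambda\cap\mathfrak M\ne\emptyset\}$ is the closure of its interior. For generic $\lambda$, polynomials of type $(v_1,\dots,v_m)$ are dense in $L_\lambda\cap\mathfrak M$.*

*Proof.* The set in question is closed because $\mathfrak M$ is compact. Its interior is dense in it by (a), Proposition 6 and (b), since $\Sigma\subset\mathfrak M$.

For $U\subset\mathfrak X$ open, let $E(U,n)$ be the set of $\lambda$ such that $L_\lambda$ contains an admissible polynomial in $U$ of delay at least $n$.

*Claim.* If an open set $V$ meets $E(U,n)$, then there exist:

- an admissible $g$ with $N(g)>n$;
- an open neighborhood $U'$ of $g$, of diameter at most $2^{-n}$, whose closure lies in $U\cap O(g)$;
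- a non-empty open set $V'\Subset V$, of diameter at most $2^{-n}$, in which $E(U',n+1)$ is dense.

Indeed, (a) and Proposition 7 provide such a $g$ in $U$ and in $L_V$. Choose $U'$, and apply (b) to $g$ and $U'$ to obtain $\Sigma$ and $V'$. If $V''\subset V'$ is open and non-empty, then $L_{V''}$ is an open set meeting $\Sigma$. So it contains an admissible polynomial in $U'$ of delay $N(g)$. This proves the claim.

Fix an open ball $B\subset\mathfrak P$. Let $G$ be the set of $\lambda$ for which $L_\lambda$ meets $\mathfrak M\cap B$, and let $G'$ be the interior of $\overline G$. The set $G\setminus G'$ is nowhere dense. Let $U_0\subset\mathfrak X$ be the set of points lying over $B$. By (a) and Proposition 6, $E(U_0,0)$ is dense in $G'$.

Play the Banach–Mazur game in $G'$. When the first player chooses an open set $V_n$ meeting $E(U_n,n)$, the second player applies the claim, answers $V'$, and sets $U_{n+1}:=U'$. Any next move $V_{n+1}\subset V'$ then meets $E(U_{n+1},n+1)$.

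The sets $V_n$ shrink to a point $\lambda$. The sets $U_n$ shrink to a point of $\mathfrak X$ lying over some $f\in\mathfrak M\cap B$. By the closedness assumption, $f\in L_\lambda$. By Lemma 9, $f$ has the required type.

By the Banach–Mazur theorem [Ke, Theorem 8.33], such an $f$ exists for all $\lambda\in G'$ outside a meager set. Now let $B$ range over a countable basis of $\mathfrak P$. ∎

### 2.3. Proof of Theorems 2 and 3

For Theorem 2, let $\Lambda$ be the manifold of affine subspaces of dimension
$$1+\sum(v_i-3)=d-1-m.$$
Property (a) follows by translating subspaces. For (b), shrink $U$ so that $\Sigma\subset L_V$. Some subspace in $V$ then meets $\Sigma$, and after a small rotation about an intersection point it does so transversally. The dimensions are complementary, so all nearby subspaces meet $\Sigma$.

For Theorem 3, take $\Lambda=\mathbb C$ and $L_\lambda=\mathrm{Per}_1(\lambda)$. Property (a) is the continuity of the fixed point multipliers. Property (b) follows from the last statement of Proposition 8 and the open mapping theorem.

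In both cases, Lemma 10 gives the result. ∎

## 3. Perturbations of Misiurewicz polynomials

### 3.1. Convergence of Carathéodory loops

*Proof of Lemma 4.* The polynomial $f$ expands an orbifold metric [Mi, §19]. So there is $\delta_0>0$ such that the components of $f^{-k}(D(x,\delta_0))$ shrink to points as $k\to\infty$, uniformly for $x$ in a large disk.

Given $\delta<\delta_0/4$, fix $k$ so that these components have diameter less than $\delta/2$. For $g$ close to $f$, the same bound holds for the components of $g^{-k}(D(x,\delta_0/2))$.

Fix a potential $s$ below which every ray of $f$ has diameter less than $\delta/4$. If $g$ is Misiurewicz and close to $f$, its ray segments between potentials $s$ and $s/d^k$ are uniformly $\delta/8$-close to those of $f$. So they have diameter at most $\delta/2$.

A segment between potentials $s$ and $s/d^{(j+1)k}$ is the union of one of these and of a lift under $g^k$ of a segment between $s$ and $s/d^{jk}$. By induction on $j$, all such segments have diameter at most $\delta$. Hence $|\varphi_g-\varphi_f|\le2\delta$. ∎

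**Lemma 11.** *Let $f$ be Misiurewicz with simple critical points, and let $x\in\mathcal J_f$. There is $\delta>0$ with the following property. Let $g$ be Misiurewicz and $\delta$-close to $f$. Let $s$ and $t$ each be $\delta$-close to an angle of $x$, and assume $\varphi_g(\sigma s)=\varphi_g(\sigma t)=:y$.*

1. *If $x$ is not critical, then $\varphi_g(s)=\varphi_g(t)$, and this point is not critical.*
2. *If $x$ is critical and $y=g(x(g))$, then $\varphi_g(s)=\varphi_g(t)=x(g)$.*
3. *If $x$ is critical, $y\ne g(x(g))$, and $s,t$ lie on the same side of a critical pair $\ell$ of $x(g)$, then $\varphi_g(s)=\varphi_g(t)$.*

*Proof.* By Lemma 4, $\varphi_g(s)$ and $\varphi_g(t)$ are preimages of $y$ close to $x$. This gives (1) and (2).

For (3), let $\{a,a'\}$ be the critical pair of $x$ with $a$ close to $s$, and set $s':=s+a'-a$. By Lemma 4, $\ell$ is close to a critical pair of $x$. Either that pair is linked with $\{a,a'\}$, or $\{s,s'\}$ is a small non-zero translate of $\ell$. In both cases $\{s,s'\}$ is linked with $\ell$. So $\varphi_g(s)$ and $\varphi_g(s')$ are the two preimages of $y$ near $x$, and the rays of $\ell$ separate them. The ray of angle $t$ lands at the first one. ∎

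We shall also use the expansivity of $\sigma$:
$$\operatorname{dist}(\sigma^ns,\sigma^nt)<\tfrac1{2d}\ \text{ for all }n\ge0\quad\Longrightarrow\quad s=t. \tag{1}$$
Together with Lemma 4, it shows that if a periodic point $\beta$ of $f$ has a single angle $\tau$, then $\tau$ is the only angle of $\beta(g)$ for every Misiurewicz $g$ near $f$.

### 3.2. Redirecting a critical orbit

We call $y$ an *unramified preimage* of $x$ if $f^k(y)=x$ and $(f^k)'(y)\ne0$ for some $k\ge1$.

**Lemma 12.** *Let $f$ be Misiurewicz with $d-1$ distinct critical values. If $x\in\mathcal J_f$ is not a periodic critical value, its unramified preimages are dense in $\mathcal J_f$.*

*Proof.* Since $d\ge3$, every point has a non-critical preimage. If $x$ is periodic, it has a preimage which is neither critical nor periodic. So $x$ has an infinite backward orbit of distinct non-critical points. One of them is not postcritical, and all its iterated preimages are unramified. ∎

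**Lemma 13.** *Let $f$ be Misiurewicz with a simple critical point $c$. Let $X$ be an analytic germ at $f$ defined by $d-2$ equations, such that $g\in X$ is postcritically finite whenever $c(g)$ is preperiodic. Let $y_1,y_2$ be holomorphic functions near $f$ with $y_1(f)\ne y_2(f)$. Then there are $g\in X$ arbitrarily close to $f$ for which the orbit of $c(g)$ contains $y_1(g)$ or $y_2(g)$.*

*Proof.* Take a non-constant holomorphic disk in $X$ centered at $f$. If the conclusion fails, the maps $g\mapsto g^n(c(g))$ form a normal family near its center, by Montel's theorem. Since $c$ lands on a repelling cycle of $f$, normality forces this relation to persist along the disk. This contradicts (M3). ∎

### 3.3. Density of admissible polynomials

*Proof of Proposition 6.* By (M2), it is enough to approximate a Misiurewicz polynomial $f$ which has $d-1$ distinct critical values and is not conjugate to plus or minus a Chebyshev polynomial. Then $\mathcal J_f$ is not an arc, so it has a branching point. Taking preimages, it has infinitely many branching points, hence infinitely many endpoints.

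Choose an endpoint which is not postcritical. A nearby cut point has two rays bounding a sector $S$ which contains this endpoint, and whose closure avoids the postcritical set. For $n$ large, some inverse branch of $f^n$ sends $\overline S$ into $S$. The corresponding branch of $\sigma^{-n}$ fixes an angle $\tau$. The periodic point $\beta:=\varphi_f(\tau)$ lies in all the successive images of $S$, so $\tau$ is its only angle. Its cycle avoids the postcritical set.

Label the critical points $\omega$ and $\omega_{i,j}$, with $1\le j<r_i$, and set $\omega_{i,r_i}:=\omega$. We redirect them one at a time. First $\omega$ is sent to $\beta$. Then $\omega_{i,j}$ is sent to $\omega_{i,j+1}$, in decreasing order of $j$.

At each step we apply Lemma 13 to the current polynomial. For each critical point already treated, we keep the relation created for it. For each of the others, except the one being treated, we keep a preperiodicity relation. For $y_1$ and $y_2$ we take the continuations of two unramified preimages of the target which are not postcritical. The orbits of the other critical points stay away from $y_1$ and $y_2$. So the redirected orbit reaches its target without meeting another critical point.

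At the end, set $\xi_i:=\omega_{i,1}$ and write $r=r_i$. The point $\xi_i$ has $2^r$ angles, which we label counterclockwise by $\mathbb Z/2^r\mathbb Z$. Two of them have merged after the $j$-th critical passage exactly when their labels agree modulo $2^{r-j}$. Let $a_{i,0}$ have label $0$, and let $a_{i,j}$ have label $-2^{r-j}$ for $1\le j\le r$. Then Definition 5 is satisfied. ∎

## 4. Increasing the delay

We prove Proposition 7. It is enough to increase $n_{1,1}$ while leaving the other $n_{i,1}$ unchanged, and then to treat each index in turn.

We drop the index $1$. Thus $\xi$ carries the angles $a_0,\dots,a_r$ and meets $\omega_1,\dots,\omega_r=\omega$ at times $n_1<\dots<n_r$. After the perturbation it will meet $\omega_2,\dots,\omega_r,\omega_1$, in this order. For $d=3$, this is the exchange of critical points used in [BCR].

### 4.1. The perturbed critical pairs

Set $\ell_1:=\{\sigma^{n_1}a_0,\sigma^{n_1}a_1\}$, a critical pair of $\omega_1$. Choose any critical pair $\ell_j$ of $\omega_j$ for $2\le j\le r$. Choose any critical pair $\ell_{i,j}$ of $\omega_{i,j}$ for $i\ge2$ and $j<r_i$. Fix $\delta$ so that Lemma 11 holds at every point of the orbits of the $\xi_i$.

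By Lemma 12, there are angles
$$e'_-<e_-<e<e_+<e'_+$$
within $\delta/2$ of $\tau$ such that:

- each of the pairs $\{e'_-,e'_+\}$ and $\{e_-,e_+\}$ is the lift of $\ell_1$ at an unramified preimage of $\omega_1$;
- $e$ is the angle of an unramified preimage of $\beta$.

Indeed, choose the first point near $\beta$, and each subsequent point in the narrow sector bounded by the preceding pair.

Let $\tau_0$ be the angle of $f(\omega)$, and let $K$ be a large integer with $\sigma^K\tau_0=\tau$. If $\sigma^ka=\tau_0$ and $t$ is near $\tau$, set
$$a[t]:=a+\frac{t-\tau}{d^{k+K}}.$$
Then $\sigma^{k+K}(a[t])=t$, and $\sigma(a[t])=(\sigma a)[t]$ when $k\geq1$.

The pair $\ell_1[e]$ is a translate of $\ell_1$. We translate the pairs $\{e_\pm\}$ and $\{e'_\pm\}$ slightly so that they become lifts of $\ell_1[e]$, and we keep their names. These translations tend to $0$ as $K\to\infty$, so the order of the five angles is preserved.

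Let $b_+,b_-$ be the two angles of $\omega$. For an angle $t$ whose orbit contains $b_\pm$, set $t^*:=t[e'_\pm]$, with the same sign. Consider the critical pairs
$$\ell_1[e],\qquad \ell_j[e_+]\quad(2\le j\le r),\qquad \ell_{i,j}^*\quad(i\ge2,\ j<r_i).$$
They converge to the original pairs as $K\to\infty$, and their angles are strictly preperiodic to $\tau$. By (M1) they define a Misiurewicz polynomial $g$, and $g\to f$. By Lemma 4, each pair lands at the continuation of the corresponding critical point.

### 4.2. The perturbation is admissible

Let $K$ be large. Starting from $\ell_1[e]$, apply Lemma 11(1) backwards, first along the fixed finite orbits chosen in §4.1, and then along the orbit of $f(\omega)$. We find that the rays $\tau_0[e_\pm]$ land together at an unramified preimage of $\omega_1(g)$. The same holds for the rays $\tau_0[e'_\pm]$.

**The first tuple.** Continue backwards along the orbit of $\xi$, using Lemma 11(1) and (2). For $n_1<n\le n_r$, all the rays $a[e_\pm]$, where $a$ ranges over the angles of $f^n(\xi)$, land at a common point $x_n$. Moreover $x_{n_j}=\omega_j(g)$ for $2\le j\le r$.

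All these points are eventually mapped to $\omega_1(g)$, which is not periodic. So none of them lies on the orbit of $g(\omega_1(g))$. That orbit follows the angles of $\ell_1[e]$, and it comes close to the critical set only near $\omega_2,\dots,\omega_r$. Hence it contains no critical point. It ends on the cycle of $\beta(g)$, so $\omega_1(g)$ has exactly two angles.

Now consider
$$A'_1:=\bigl(a_1[e_+],\,a_2[e_+],\dots,a_r[e_+],\,a_0[e_-]\bigr).$$
The angles $a_0,\dots,a_r$ are in counterclockwise order, $f^{n_1}$ is a local homeomorphism at $\xi$, and $e_-<e<e_+$. Therefore $\sigma^{n_1}A'_1$ lies in the counterclockwise interval from $(\sigma^{n_1}a_1)[e]$ to $(\sigma^{n_1}a_0)[e]$. This interval is one side of $\ell_1[e]$.

By Lemma 11(3), the rays of $\sigma^{n_1}A_1'$ land at a common non-critical point. By Lemma 11(1), the rays of $A'_1$ land together. The orbit of their landing point meets exactly the critical points $\omega_2(g),\dots,\omega_r(g),\omega_1(g)$, the first of them at time $n_2>n_1$.

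For $2\le j\le r$, the angle $a_j[e_+]$ merges with $a_1[e_+]$ at time $n_j+1$. The last angle $a_0[e_-]$ merges with them on passing through $\omega_1(g)$. This is condition (3) of Definition 5.

**The other tuples.** The critical pair chosen at $\omega(g)$ is $\{b_+[e_+],b_-[e_+]\}$. The angles $b_+^*=b_+[e'_+]$ and $b_-^*=b_-[e'_-]$ lie on the same side of it. Their images land together at a point different from $g(\omega(g))$, since the only angles of the latter are $\tau_0[e_\pm]$. By Lemma 11(3), the rays $b_\pm^*$ land together at an unramified preimage of $\omega_1(g)$.

For $i\ge2$, apply Lemma 11(1) and (2) backwards along the orbit of $\xi_i$. The rays of $A'_i:=A_i^*$ land together. Their landing point meets $\omega_{i,j}(g)$ at time $n_{i,j}$ for $j<r_i$, and then meets $\omega_1(g)$. The angles merge in the required order.

So $g$ is admissible, with $\omega_1(g)$ in the role of $\omega$.

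As $K\to\infty$, the tuple $A_i'$ converges to $A_i$ for $i\geq2$, and $A'_1$ converges to the cyclic shift of $A_1$. Performing the construction $r+1$ times restores the labels. With Lemma 4, this gives convergence in $\mathfrak X$ and proves Proposition 7. ∎

## 5. Arcs spiraling in a Siegel disk

Let $F$ be a Misiurewicz quadratic polynomial, or a quadratic-like map hybrid equivalent to one. Let $c$ be its critical point and let $\alpha$ be the fixed point which separates its Julia set. Write $[x,y]$ for the arc joining $x$ and $y$ in this Julia set.

**Definition 14.** An interior point $w$ of $[\alpha,c]$ is a *crossing point* if, for some $k\ge1$, the map $F^k$ sends $w$ to $c$, and sends the two germs of $[\alpha,c]$ at $w$ to two germs exchanged by the local involution at $c$.

This notion is invariant under topological conjugacy.

**Lemma 15.** *Let $\theta$ be an irrational number of bounded type, and let $Q_{\gamma(\theta)}$ have a fixed point of multiplier $e^{2\pi i\theta}$. There are a neighborhood $\Delta$ of this fixed point and Misiurewicz parameters $\gamma_k\to\gamma(\theta)$ such that every point of $\Delta$ is the limit of a sequence of crossing points of $Q_{\gamma_k}$.*

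Sørensen [S] used spiraling near parabolic parameters for another purpose. Here the spirals must fill a disk whose size does not depend on $k$.

*Proof.* We work with $P_\lambda(z)=\lambda z+z^2$. Let $p/q=[0;a_1,\dots,a_k]$ be an approximant of $\theta$, with $k$ even and large. Set
$$\theta':=[0;a_1,\dots,a_k,10^q,1,1,\dots]=p/q+t,$$
so that $0<t<10^{-q}$. The constants below do not depend on $k$.

*Step 1: a parameter on the boundary of the satellite component.* By parabolic explosion [BC, §1.3], for $0<|\varepsilon|<q^{-3}$ and $\lambda=e^{2\pi i(p/q+\varepsilon)}$, the map $P_\lambda$ has a cycle of period $q$ which depends holomorphically on $\varepsilon^{1/q}$ and collapses to $0$ at $\varepsilon=0$. Its multiplier $\rho(\varepsilon)$ is holomorphic on $|\varepsilon|<q^{-3}$.

Periodic points satisfy $|z|\le1+|\lambda|$, so $|\rho|\le6^q$. The sum of holomorphic indices
$$\frac1{1-\lambda^q}+\frac q{1-\rho}$$
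stays bounded as $\varepsilon\to0$, so $\rho'(0)=-2\pi iq^2$. By the Cauchy estimates,
$$\rho(\varepsilon)=1-2\pi iq^2\varepsilon+O(6^qq^6|\varepsilon|^2)\qquad\text{for }|\varepsilon|\le q^{-3}/2 .$$

For $\varepsilon=x(1-i/q)$ with $0<x\le t$, this gives
$$|\rho|^2=1-4\pi qx+o(x)<1 .$$
So $\varepsilon=t-it/q$ lies in the hyperbolic component attached to the main cardioid at $p/q$. The parameter $\varepsilon=t$ is not in the closure of this component, since a quadratic polynomial has at most one non-repelling cycle. Hence the boundary of the component contains a parameter
$$\lambda=e^{2\pi s}e^{2\pi i\theta'},\qquad 0<s<t/q .$$

*Step 2: linearization on a definite disk* (compare [BP]). The Brjuno sums of the numbers $\theta'$ are bounded independently of $k$. So their Siegel disks have conformal radius at least some $r_0>0$ [Y]. Let $H:D_{r_0}\to\mathbb C$ be the univalent linearizing map for $\theta'$, with $H'(0)=1$.

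Put $\eta:=e^{2\pi s}-1>0$. The Koebe estimates give
$$H^{-1}\circ P_\lambda\circ H(z)=e^{2\pi i\theta'}z\,\bigl(1+\eta(1+O(z))\bigr).$$
So for some fixed $r_1>0$, the map $P_\lambda$ is univalent near $H(\overline D_{r_1})$, and the image of $H(D_{r_1})$ contains $H(\overline D_{r_1})$. This property is open in $\lambda$.

Misiurewicz parameters of the satellite copy of $M$ rooted at $p/q$ are dense in the boundary of that copy. We replace $\lambda$ by such a parameter, close enough that the property persists, and let $\gamma_k$ be the corresponding point of $M$. We still write $\lambda=e^{2\pi s}e^{2\pi i(p/q+t)}$, with $0<s<t/q$ and $0<t<10^{-q}$.

Let $\psi$ be the entire function with $\psi(\lambda z)=P_\lambda(\psi(z))$, $\psi(0)=0$ and $\psi'(0)=1$. The Koenigs coordinate of the inverse branch of $P_\lambda$ is univalent on $H(D_{r_1})$. So $\psi$ is univalent on a fixed disk $D_{2r_2}$. We take $r_2$ small enough that $\psi(D_{r_2})$ does not contain the critical point $c$.

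*Step 3: crossing points.* A restriction of $P_\lambda^q$ around $c$ is hybrid equivalent to a Misiurewicz polynomial $Q=Q_{\gamma'}$. The fixed point $\alpha=0$ of $P_\lambda$ corresponds to the non-separating fixed point $\beta'$ of $Q$. Let $\alpha'$ be the other fixed point of $Q$.

Recall that $\beta',-\alpha',0,\alpha',-\beta'$ lie on an arc in this order, and that $\alpha'$ separates $0$ from $Q(0)$. So $Q$ maps $[\beta',0]$ homeomorphically onto $[\beta',Q(0)]$, which contains $[\beta',\alpha']$.

The successive preimages of $0$ in $[\beta',0]$ therefore converge monotonically to $\beta'$, the only fixed point on this arc. The germ of the arc at each of them is mapped to the germ of the symmetric arc $[-\alpha',\alpha']$ at $0$.

Returning to $P_\lambda$, we obtain crossing points $w_j\to0$, for $j\geq1$, with $P_\lambda^q(w_{j})=w_{j-1}$ and $w_0=c$. Consequently
$$w_j=\psi(\lambda^{-jq}v)\qquad\text{for some $v$ with }|v|\ge r_2 .$$

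The points $\lambda^{-jq}v$ lie on a logarithmic spiral. Consecutive points differ in argument by $2\pi qt$, which tends to $0$ as $k\to\infty$. Consecutive turns differ by the factor $e^{2\pi s/t}$, which tends to $1$. So these points become dense in $D_{r_2}$ as $k\to\infty$. By the Koebe estimates, the crossing points become dense in $D_{r_2/4}$. ∎

## 6. The key proposition

Let $f$ and $U$ be as in Proposition 8. Choose $\delta>0$ so small that Lemma 11 holds along the orbits of the $\xi_i$. By Lemma 4, we may also assume that $U$ contains every admissible polynomial whose coefficients and angles are $\delta$-close to those of $f$. Let $I_+$ and $I_-$ be the open $\delta$-neighborhoods of the two angles of $\omega$. We may assume they are disjoint.

### 6.1. A family of quadratic-like maps

Let $\nu$ be the period of $\beta$, and fix $l$ with $f^l(\omega)=\beta$. For $g$ near $f$, let $\mu(g)$ be the multiplier of $\beta(g)$. Let $\psi_g$ be the entire function with $\psi_g(0)=\beta(g)$, $\psi_g'(0)=1$ and $\psi_g(\mu z)=g^\nu(\psi_g(z))$. Set
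$$x(g):=\psi_g^{-1}\bigl(g^l(\omega(g))\bigr),\qquad
u_{i,j}(g):=g^{\,n_{i,j+1}-n_{i,j}}(\omega_{i,j}(g))-\omega_{i,j+1}(g)\quad(1\le j<r_i).$$

The vanishing of these $d-1$ functions accounts for all the critical relations of $f$. By the transversality theorem for critical relations [LSvS], they form a system of local coordinates at $f$.

Let $W$ be the submanifold on which $u_{i,j}=0$ for all $j\le r_i-2$. It has dimension $m+1$, with coordinates $x$ and $u_i:=u_{i,r_i-1}$.

The following rescaling is the usual one for finding small Mandelbrot sets [DH, McM]. We also keep track of the other critical orbits.

By Lemma 12, there is a point $y=\psi_f(w_0)$, with $w_0$ as small as we wish, such that $f^k(y)=\omega$ and $(f^k)'(y)\neq0$ for some $k$. Put $\Psi_g:=g^k\circ\psi_g$. Let $w(g)$ be the solution of $\Psi_g(w)=\omega(g)$ near $w_0$, and set $b(g):=\Psi_g'(w(g))\ne0$. Write
$$\psi_g^{-1}\circ g^l(\omega(g)+h)=x+a(g)h^2+O(h^3),\qquad a(g)\ne0 .$$

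For $n$ large, define on $W$
$$s:=\frac1{ab\mu^n},\qquad c:=\frac bs\,(\mu^nx-w),\qquad \zeta_i:=\frac{u_i}s,$$
and set $T:=l+n\nu+k$. For bounded $z$ and $c$,
$$F(z):=\frac{g^T(\omega(g)+sz)-\omega(g)}{s}=z^2+c+O(s).$$

We check that $(c,\zeta)$ are coordinates, ranging over $D_{10}\times D_{20}^m$, on an open set $W_n\subset W$ which shrinks to $f$. Put $X:=\mu(f)^nx$ and $Y_i:=\mu(f)^nu_i$. For bounded $(X,Y)$ we have $\mu(g)^n/\mu(f)^n\to1$. So
$$(\mu^nx-w,\ \zeta)\longrightarrow\bigl(X-w_0,\ a(f)b(f)Y\bigr)$$
locally uniformly. Hence $\kappa:=\mu^nx-w$ and $\zeta$ are coordinates on any prescribed polydisk, once $n$ is large. For given $(c,\zeta)$, Rouché's theorem shows that the equation $\kappa=cs/b$ has a unique solution with $|\kappa|<1$. This proves the assertion.

We have obtained a holomorphic family of quadratic-like maps $F_{c,\zeta}$, with critical point $0$, as close as we wish to $Q_c$. Their connected filled Julia sets lie in $D_3$. By Douady and Hubbard [DH]:

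- for each $\gamma\in M$ and each $\zeta$, there is a unique $c=c_\gamma(\zeta)$ such that $F_{c,\zeta}$ is hybrid equivalent to $Q_\gamma$;
- $c_\gamma(\zeta)$ is continuous in $(\gamma,\zeta)$;
- the hybrid conjugacies may be taken from a fixed compact family of quasiconformal homeomorphisms of $\mathbb C$.

If $\gamma$ is Misiurewicz, or if $\gamma=\gamma(\theta)$, then $c_\gamma$ is holomorphic. Indeed, it is continuous and solves an analytic equation which, for each $\zeta$, is not trivial in $c$.

### 6.2. The manifold $\Sigma$

Fix $\theta$ of bounded type, and take $\Delta$ and $(\gamma_k)$ from Lemma 15. Let $\alpha(\zeta)$ be the indifferent fixed point of $F_{c,\zeta}$ for $c=c_{\gamma(\theta)}(\zeta)$.

For each $\zeta$, a subsequence of the conjugacies from $Q_{\gamma_k}$ to $F_{c_{\gamma_k}(\zeta),\zeta}$ converges. By compactness, the image of $\Delta$ under the limit contains a disk $D(\alpha(\zeta),\rho_0)$, with $\rho_0>0$ independent of $\zeta$. Along this subsequence, every point of that disk is a limit of crossing points. Define
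$$\Sigma:=\bigl\{(c_{\gamma(\theta)}(\zeta),\zeta)\ :\ \zeta\in D_3^m,\ |\zeta_i-\alpha(\zeta)|<\rho_0\text{ for all }i\bigr\}\subset W_n .$$

By the Cauchy estimates, every holomorphic map $D_{20}^m\to D_3^m$ is $\frac12$-Lipschitz on $\overline D_3^m$ for the supremum norm. In particular, $\zeta\mapsto(\alpha(\zeta),\dots,\alpha(\zeta))$ has a fixed point. So $\Sigma$ is a non-empty complex manifold of dimension $m$.

**Lemma 16.** *Every point of $\Sigma$ is a limit of parameters $(c,\zeta)$ such that $F_{c,\zeta}$ is hybrid equivalent to a Misiurewicz polynomial and all the $\zeta_i$ are crossing points of $F_{c,\zeta}$.*

*Proof.* Let the given point have second coordinate $\zeta^0$. For suitable large $k$, the map $F_{c_{\gamma_k}(\zeta^0),\zeta^0}$ has crossing points $z_i$ as close as we wish to $\zeta_i^0$.

In the family $\zeta\mapsto F_{c_{\gamma_k}(\zeta),\zeta}$, the critical point is never periodic. So its iterated preimages move holomorphically over $D_{20}^m$. By the $\lambda$-lemma, this motion extends to conjugacies between the Julia sets. It therefore preserves crossing points.

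The holomorphic map $z=(z_1,\dots,z_m):D_{20}^m\to D_3^m$ has a fixed point $\zeta$, and
$$\|\zeta-\zeta^0\|\le2\|z(\zeta^0)-\zeta^0\|.$$
The parameter $(c_{\gamma_k}(\zeta),\zeta)$ is as required. ∎

### 6.3. Rays landing at crossing points

Let $g\in W_n$ be a parameter given by Lemma 16. It is a Misiurewicz polynomial. Let $\mathcal K\subset\mathcal J_g$ be the Julia set of $F$ in the original coordinate, and let $\alpha\in\mathcal K$ be its separating fixed point.

The orbit of $\mathcal K$ first follows the orbit of $\omega$, then stays near the cycle of $\beta$, and finally follows $y,f(y),\dots,f^k(y)=\omega$. If $w_0$ is small and $n$ is large, Lemma 4 gives the following properties, uniformly in $g$.

- The only critical point on the orbit of $\mathcal K$ is $\omega(g)$.
- All angles of points of $\mathcal K$ lie in $I_+\cup I_-$.
- For $1\le j\le T-k$, the angles of points of $g^j(\mathcal K)$ are at distance less than $1/(4d)$ from the single angle of $f^j(\omega)$.
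- For $0\le j\le k$, each angle of a point of $g^{T-k+j}(\mathcal K)$ is as close as we wish to one of the two angles of $f^j(y)$.

**Lemma 17.** *Let $z\in\mathcal K$ be a crossing point. If two angles of $z$ are mapped by an iterate of $\sigma$ to a critical pair of $\omega(g)$, then one lies in $I_+$ and the other in $I_-$.*

*Proof.* We first show that $\alpha$ has an angle in each interval. It is a cut point of $\mathcal K$, hence of the dendrite $\mathcal J_g$. So it has two distinct angles $t$ and $t'$.

Assume that all angles of $\alpha$ lie in $I_+$. Then $\sigma^Tt$ and $\sigma^Tt'$ both lie in $I_+$. So, during the last $k$ steps of the period, $t$ and $t'$ follow the same angle of $y$. During the other steps they are close to each other by the third property above. The same holds in every later period. By (1), $t=t'$, which is a contradiction. The case of $I_-$ is identical.

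The point $\omega(g)$ also has an angle in each interval, since its angles come in critical pairs.

By Definition 14, an iterate of $g$, univalent near $z$, sends the two given rays and the two germs of $[\alpha,\omega(g)]$ at $z$ to two pairs of germs at $\omega(g)$. Each pair is exchanged by the local involution, so the two pairs alternate around $\omega(g)$. Hence the two given rays separate $\alpha$ from $\omega(g)$.

If their angles were in the same interval $I_\pm$, the subinterval between them would contain all the angles of $\alpha$ or all the angles of $\omega(g)$. This is impossible. ∎

### 6.4. Proof of Proposition 8

Let $g$ be as in §6.3. It is enough to approximate $g$ by admissible polynomials in $U$ of delay $N(f)$.

The critical point $\omega_{i,r_i-1}(g)$ is mapped to the crossing point $z_i:=\omega(g)+s\zeta_i$, which is an unramified preimage of $\omega(g)$. Keep these $m$ critical relations, together with the relations defining $W$. This makes $d-2$ equations.

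Apply Lemma 13 to $\omega(g)$, using $\beta$ and one of its non-periodic preimages as targets. We obtain Misiurewicz polynomials $g'\to g$ which satisfy these relations, and for which $\omega(g')$ is eventually mapped to $\beta(g')$.

Every other critical point of $g'$ is eventually mapped to $\omega(g')$, which is not periodic. So the orbit of $g'(\omega(g'))$ contains no critical point. It follows that $\omega(g')$ has exactly two angles. The same is true of the continuation $z_i'$ of $z_i$.

As $g'\to g$, the two angles of $z'_i$ accumulate only on pairs of angles of $z_i$ which are mapped to a critical pair of $\omega(g)$. By Lemma 17, if $g'$ is close to $g$, then $z'_i$ has one angle in $I_+$ and one in $I_-$.

For each $a\in A_i$, let $a'$ be the nearby angle such that $\sigma^{n_{i,r_i}}a'$ is the angle of $z'_i$ lying in the same interval as $\sigma^{n_{i,r_i}}a$. Up to time $n_{i,r_i}$, the orbits of $a$ and $a'$ are $\delta$-close.

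Apply Lemma 11 backwards along the orbit of $\xi_i$. At each time $n_{i,j}+1$ with $j<r_i$, the common landing point is the critical value $g'(\omega_{i,j}(g'))$. This follows from the relations we kept and from the local injectivity of $g'$ between consecutive critical times. So Lemma 11(2) applies at time $n_{i,j}$.

We conclude that the rays $a'$, for $a\in A_i$, land together. Their landing point meets $\omega_{i,j}(g')$ at time $n_{i,j}$ for $j<r_i$. It then passes through $z_i'$ and reaches $\omega(g')$ without meeting another critical point. For $j<r_i$, the angle $a'_{i,j}$ merges with $a'_{i,0}$ at time $n_{i,j}+1$. The last angle merges with them on passing through $\omega(g')$.

Thus $g'$ is admissible and belongs to $U$. Since $r_i\ge2$, the times $n_{i,1}$ are unchanged, and $N(g')=N(f)$. This proves the first statement.

Finally, let $d=3$. Then $W_n$ is open in $\mathfrak P$. Let $\lambda$ be the multiplier of the given fixed point, a holomorphic function on $W_n$. Assume that, for every $\theta$ of bounded type, $\lambda$ is constant on an open subset of the corresponding $\Sigma$. Then it is constant on the whole graph of $c_{\gamma(\theta)}$.

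Near a point of one of these graphs, the multiplier $\rho$ of the continuation of the indifferent cycle is holomorphic. The form $d\lambda\wedge d\rho$ vanishes on infinitely many disjoint graphs accumulating there, so it vanishes identically. This contradicts the theorem of Gorbovickis [G], according to which the multipliers of any $d-1$ distinct cycles are algebraically independent on $\mathfrak P$. So some $\theta$ gives the required $\Sigma$. ∎
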